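# Decomposition of the Osipov–Parshin representation of the discrete Heisenberg group, and its adelic analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Parshin found a family of irreducible subrepresentations of the discrete Heisenberg group in the unit-invariant distributions on a two-dimensional local field. We decompose the whole representation into indecomposable summands, and do the same for every ramified character of the units. This gives all irreducible subrepresentations and their exact multiplicities. For the adele ring of a surface over a finite field, we give a necessary and sufficient condition for an irreducible representation to occur. In contrast with the local case, non-monomial representations occur there.

## 1. Introduction

Let $K$ be one of the fields $\mathbb F_q((u))((t))$, $L((t))$, $M\{\{u\}\}$, where $L,M$ are finite extensions of $\mathbb Q_p$ with residue field $\mathbb F_q$. Let $\mathcal O$ be its discrete valuation ring, $F$ its residue field, and $t,u$ its local parameters. For $g\in\mathcal O^*$, let $|g|$ be the absolute value of its image in $F$. The unit group of the rank-two valuation ring is $U=\{g\in\mathcal O^*:|g|=1\}$.

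A central extension $\widehat{K^*}$ of $K^*$ acts on the space $\mathcal D'(K)=\mathcal D'_{\mathcal O}(K)$ of distributions defined in [OP08, OP11], and $U$ is central in $\widehat{K^*}$. The group $G=\mathrm{Heis}(3,\mathbb Z)$ acts on $V=\mathcal D'(K)^U$. Parshin [P, §5.4(v)] asked for the structure of this representation. All representations here are complex and carry no topology.

### Previous results

The main theorem of Osipov and Parshin [OP16, Theorem 2] is a partial answer. Inside a subrepresentation $\Psi\subset V$ it constructs irreducible representations $W_\alpha=\beta(\Psi_\alpha)$, $\alpha\in\mathbb C^*$, with $W_1=W_q$. It shows that the sum
$$V_{\rm OP}=\bigoplus_{\alpha\ne1}W_\alpha$$
is direct. Thus $V$ contains irreducible representations parametrized by $\mathbb C^*/q^{\mathbb Z}$, each with at least countable multiplicity.

In [OP20] the same authors describe the space $V$ itself, with its group actions, in terms of distributions on the value group of $K$. We therefore treat the equality $V=\Psi$, which is part of the case $\chi=1$ of Proposition 1 below, as known. That paper is confined to the local case and presents the adelic case as a programme.

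To my knowledge, Theorems A, B and C below are new.

### Local results

The element $(a,b,c)\in G$ acts on $\mathcal D'(K)$ as $q^{-c}T^bz^a$, where $z$ and $T$ are the operators defined by $u$ and $t$. By a *module* we mean a module over
$$\mathcal A=\mathbb C\langle z^{\pm1},T^{\pm1}\rangle/(zT-q^{-1}Tz).$$
Put $R=\mathbb C[z^{\pm1}]$. For an $R$-module $E$ put $\operatorname{ind}E=\mathcal A\otimes_RE=\bigoplus_lT^lE$.

Let $I$ be the $R$-module of all functions $f:\mathbb Z\to\mathbb C$, with $(zf)(a)=f(a+1)$. Put $e_\lambda(a)=\lambda^a$, and let $E_\lambda=\mathbb C[a]\,e_\lambda$ be the generalized $\lambda$-eigenspace of $z$ in $I$. Define
$$L_\lambda=\operatorname{ind}\mathbb Ce_\lambda,\qquad J_\lambda=\operatorname{ind}E_\lambda,\qquad Q=\operatorname{ind}\mathbb C(z).$$
Up to isomorphism, $L_\lambda$ and $J_\lambda$ depend only on $\lambda$ modulo $q^{\mathbb Z}$.

A character $\chi$ of $U$ is *smooth* if it comes from a locally constant character of $U/(1+t^{m+1}\mathcal O)$ for some $m\ge0$. The least such $m$ is its *depth*. Let $V^\chi$ be the $\chi$-eigenspace of $U$ in $\mathcal D'(K)$, so that $V^1=V$. Write $\mathfrak c=2^{\aleph_0}$.

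**Theorem A.**

1. For every smooth character $\chi$,
$$V^\chi\cong\bigoplus_{\lambda\in\mathbb C^*}J_\lambda\ \oplus\ Q^{\oplus\mathfrak c}.$$
The summands are indecomposable, and every decomposition into indecomposables has the same summands up to isomorphism, with the same multiplicities. The proper submodules of $J_\lambda$ form an infinite ascending chain with all successive quotients $L_\lambda$. The module $Q$ has no irreducible submodule.
2. $V^\chi$ has no irreducible quotient, but every irreducible module is a subquotient of it.
3. Every irreducible $\widehat{K^*}$-subrepresentation of the full space $\mathcal D'(K)$ lies in $V^\chi$ for some smooth $\chi$, and is isomorphic as a module to some $L_\lambda$. The isomorphism classes correspond bijectively to the pairs $(\chi,\lambda\bmod q^{\mathbb Z})$. Each has multiplicity exactly $\aleph_0$.

For the first two types of field, the extended group $\tilde G=G\rtimes\mathbb Z$ of [OP16] also acts on $V$. Recall that the *socle* is the sum of all irreducible subrepresentations.

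**Theorem B.**

1. The $G$-socle of $V$ is $V_{\rm OP}\oplus\mathcal Aw$, where $w$ is the logarithmic distribution (5) below and $\mathcal Aw\cong L_1$.
2. The $\tilde G$-socle of $V$ is $V_{\rm OP}$.
3. For $\alpha\ne\alpha'$, the $\tilde G$-representations $W_\alpha$ and $W_{\alpha'}$ are isomorphic if and only if
$$\{\alpha,\alpha'\}=\{\zeta q^{(1+n)/2},\ \zeta q^{(1-n)/2}\}\quad\text{with } n\ge1,\ \zeta^n=1.$$
Hence all multiplicities in the $\tilde G$-socle are $1$ or $2$.

Part 3 corrects the last proposition of the arXiv version of [OP16], which asserts that the $W_\alpha$, $\alpha\neq1$, are pairwise non-isomorphic under $\tilde G$. For example, $W_{q^2}\cong W_{q^{-1}}$.

### The adelic result

Let $X$ be a smooth connected surface over $\mathbb F_q$. For an irreducible curve $C\subset X$, let $\Sigma_C$ be the set of places of its function field. Put $\Sigma=\bigsqcup_C\Sigma_C$, a countable set. For a finite set $S$ of curves put $\Sigma_S=\bigsqcup_{C\in S}\Sigma_C$. For $x\in\Sigma$ put $q_x=q^{\deg x}$.

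Let $H=\prod_C\bigoplus_{x\in\Sigma_C}\mathbb Z$, and let $H^S\subset H$ consist of the elements vanishing on $\Sigma_S$. Let $P$ be the group of bounded functions $\Sigma\to\mathbb Z$ supported in some $\Sigma_S$. In coordinates, the adelic discrete Heisenberg group of [P] is $G_X=H\times P\times\mathbb Z$, with
$$(a,b,c)(a',b',c')=\Big(a+a',\ b+b',\ c+c'+\sum_xa_xb'_x\deg x\Big).$$
It acts on the space $V_X$ of unit-invariant distributions on the adele ring of $X$ (see §6). We write $z_x$ for the action of the basis element of $H$ at $x$.

**Theorem C.** Let $W$ be an irreducible representation of $G_X$ on which $(0,0,1)$ acts by $q^{-1}$. Then $W$ embeds in $V_X$ if and only if both of the following hold.

* **(a)** There are a finite set $S$ of curves, an integer $N\geq 1$, numbers $\lambda_x\in\mathbb C^*$, and a nonzero $H^S$-fixed vector $v\in W$ such that
$$\prod_{|l|\le N}(z_x-\lambda_xq_x^{-l})\,v=0\qquad\text{for all }x\in\Sigma_S.$$
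* **(b)** $W$ has a nonzero $P$-invariant linear functional.

Every such $W$ has multiplicity exactly $\mathfrak c$ in the socle of $V_X$. Some of them are not monomial, that is, not induced with finite supports from a character of a subgroup.

Non-monomial irreducible representations of $G$ exist, by work of Berman–Šaraja and of Segal (see [BG]). By Theorem A, none of them embeds in the local space $V$.

## 2. Eigendistributions of the unit group

We first recall the definitions of [OP16, §3]. For $s\le r$ put $K_{s,r}=t^s\mathcal O/t^r\mathcal O$. Let $B$ be $\mathbb F_q[[u]]((t))$, $\mathcal O_L((t))$ or $M\cdot\mathcal O_M[[u]]$ respectively. Normalize the Haar measure on $K_{s,r}$ so that the image $B_{s,r}$ of $B\cap t^s\mathcal O$ has volume $1$. This trivializes the lines of measures used in [OP16].

Write $\mathcal D$ for locally constant compactly supported functions and $\mathcal D'$ for the dual space. Then
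$$\mathcal D'(K)=\varinjlim\mathcal D'(K_{s,r}).$$
The transition maps are the transposes of restriction of functions and of integration along fibres. Those maps are surjective, so we regard the transition maps as inclusions.

An element $g\in\mathcal O^*$ acts on $\mathcal D'(K_{s,r})$ by $|g|^rg_*$, and $z$ is the action of $u$. The operator $T$ is $t_*:\mathcal D'(K_{s,r})\to\mathcal D'(K_{s+1,r+1})$. The action of $\widehat{K^*}$ is generated by $U$, $z$, $T$ and the scalars.

Let $\mathbf d$ be the element $1\in\mathcal D'(K_{0,0})=\mathbb C$. Inside $\mathcal D'(K_{0,1})=\mathcal D'(F)$, the element $\mathbf d$ is the Haar measure and $T\mathbf d$ is the delta function at $0$. Pairing with the characteristic functions of the $B_{s,r}$ defines a functional $\varepsilon$ on $\mathcal D'(K)$, with $\varepsilon T=\varepsilon$ and $\varepsilon(\mathbf d)=1$.

Put $V^\chi_{s,r}=V^\chi\cap\mathcal D'(K_{s,r})$, omitting $\chi$ when it is trivial. The characteristic functions of the sets $u^a\mathcal O_F$ form a basis of $\mathcal D(F)^{\mathcal O_F^*}$. Hence $v\mapsto(a\mapsto\varepsilon(z^av))$ is an $R$-isomorphism $V_{0,1}\to I$. Denote its inverse by $f\mapsto[f]$. With $\kappa=q^{-1}$ we have
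$$[e_1]=\mathbf d,\qquad [e_\kappa]=T\mathbf d,\qquad W_\alpha=\mathcal A[e_{\alpha/q}].\tag{1}$$

Put $\mathcal R=\operatorname{ind}I$. We write its elements as finitely supported families $f=(f_l)$ with $f_l\in I$. Define $\beta:\mathcal R\to V$ by $\beta(f)=\sum_lT^l[f_l]$.

**Proposition 1.** If $\chi\ne1$ is smooth, then $V^\chi\cong\mathcal R$. For $\chi=1$ and $s<r$ we have $V_{s,r}=\sum_{s\le l<r}T^lV_{0,1}$, so $\beta$ is onto. The kernel of $\beta$ consists of the families
$$f_l=c_le_\kappa-c_{l-1}e_1,\tag{2}$$
where $(c_l)$ is a finitely supported sequence of scalars.

The kernel was computed in [OP16, Theorem 1]. We give one proof for all $\chi$, using the orbit method of [BZ].

*Proof.* Let $\chi$ have depth $m$, and put $Y=V^\chi_{0,m+1}$. For $s<r$ put $\Omega_{s,r}=K_{s,r}\setminus K_{s+1,r}$. This open set is a torsor under $(\mathcal O/t^{r-s}\mathcal O)^*$. Its $U$-orbits are open and are permuted simply transitively by $u^{\mathbb Z}$.

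Suppose $r-s>m$. By uniqueness of Haar measure, each orbit carries exactly one line of $\chi$-eigendistributions. So $\mathcal D'(\Omega_{s,r})^\chi$ is the product of these lines, and is isomorphic to $I$ over $R$. The pullback
$$\mathcal D'(\Omega_{s,s+m+1})^\chi\longrightarrow\mathcal D'(\Omega_{s,r})^\chi\tag{3}$$
is nonzero on each line, hence bijective.

For any $n\geq1$, the abelian group $U/(1+t^n\mathcal O)$ has a finite filtration with quotients $\mathcal O_F^*$ and $(F,+)$. Its discrete quotients are therefore torsion, and it is a directed union of compact open subgroups. On smooth representations of such a group, twisted coinvariants form an exact functor, because this functor is a directed colimit of the corresponding exact functors for compact groups. Apply it to $\mathcal D(\Omega_{0,m+1})\subset\mathcal D(K_{0,m+1})$ and dualize. We get an exact sequence
$$0\to V^\chi_{1,m+1}\to Y\to\mathcal D'(\Omega_{0,m+1})^\chi\to0.\tag{4}$$

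If $\chi\ne1$, then $V^\chi_{s,s+m}=0$ for every $s$. Indeed, for $m\ge1$ the group $1+t^m\mathcal O$ acts trivially on $K_{s,s+m}$ while $\chi$ is nontrivial on it, and for $m=0$ all of $U$ acts trivially. If $\chi=1$, then $V_{s,s}=\mathbb CT^s\mathbf d\subset T^{s-1}Y$.

By (3) and (4), $V^\chi_{s,r}=T^sY+V^\chi_{s+1,r}$ whenever $r-s>m$. By induction, $V^\chi_{s,r}=\sum_{s\le l<r-m}T^lY$ whenever $r-s>m$.

Now take a relation $\sum_{l\ge s}T^ly_l=0$ with $y_l\in Y$, and restrict it to $\Omega_{s,r}$ for large $r$. The terms with $l>s$ vanish, so $y_s\in V^\chi_{1,m+1}$.

If $\chi\ne1$, this gives $y_s=0$. Thus $V^\chi=\bigoplus_lT^lY$, and $Y\cong I$ by (4).

If $\chi=1$, it gives $y_s=c_s[e_\kappa]$. Use (1) to replace $T^sy_s$ by $c_sT^{s+1}[e_1]$, and repeat. This shows that every relation has the form (2). Conversely, (2) is a relation by (1). ∎

## 3. Comparison with the induced module

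Although $\beta$ is not injective, we show that $V\cong\mathcal R$.

Put $(\theta f)(a)=q^af(a)$, so that $z\theta=q\theta z$ and $\theta E_\kappa=E_1$. The maps
$$i,j:I\to V_{0,2},\qquad i(f)=[f],\qquad j(f)=T[\theta f]$$
are $R$-linear. By (1) they agree on $\ker(z-\kappa)=\mathbb Ce_\kappa$. Every nonzero element of $R$ acts surjectively on $I$, since a linear recurrence can be solved in both directions. So there is a unique $R$-linear map $k:I\to V_{0,2}$ with
$$k\circ(z-\kappa)=i-j.$$

The module $E_\kappa$ is divisible over the principal ideal domain $R$, so we can choose a decomposition $I=E_\kappa\oplus I'$. For $\lambda\ne\kappa$ we have $E_\lambda\subset I'$, because $\operatorname{Hom}_R(E_\lambda,E_\kappa)=0$. Define $h:I\to V$ by
$$h=i\ \text{ on }I',\qquad h=j+k\ \text{ on }E_\kappa.$$

**Lemma 2.** The module map $\mathcal R\to V$, $f\mapsto\sum_lT^lh(f_l)$, is an isomorphism.

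*Proof.* The image contains $i(I')$, hence also $j(E_\kappa)=Ti(E_1)$. It therefore contains $k(E_\kappa)$, and then $i(E_\kappa)$, because $i=j+k\circ(z-\kappa)$. By Proposition 1 the map is onto.

Let $f$ lie in the kernel. Write $f_l=f'_l+f''_l$ with $f_l'\in I'$ and $f''_l=(z-\kappa)g_l$, where $g_l\in E_\kappa$ is zero for almost all $l$. The image of $f$ is $\beta(p)$, where
$$p_l=g_l+f'_l+\theta(f''_{l-1}-g_{l-1}).$$
By (2), $p_l=c_le_\kappa-c_{l-1}e_1$. Comparing $E_\kappa$-components gives $g_l=c_le_\kappa$, so $f''_l=0$ for all $l$. The same equation then gives $f'_l=0$. ∎

This isomorphism depends on the choice of $I'$ and need not come from a map of test functions. For the adelic case we need maps that do.

The space $V_{s,r}$ is the dual of the coinvariants $\mathcal D(K_{s,r})_U$. The space $\mathcal R_N=\bigoplus_{|l|\le N}T^lI$ is the dual of the finitely supported functions on $\mathbb Z\times\{-N,\dots,N\}$. A map between such spaces is called a *transpose* if it is dual to a linear map between these preduals. We use the following fact.

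(∗) If $\phi^*$ is a surjective transpose and $\psi\circ\phi^*=\alpha^*$ is a transpose, then $\psi$ is a transpose.

Indeed, $\phi$ is injective and $\alpha^*$ kills $(\operatorname{im}\phi)^\perp$. So $\alpha=\phi\gamma$ for some $\gamma$, and $\psi=\gamma^*$.

On $\mathcal R$ put $\varepsilon(f)=\sum_lf_l(0)$, so that $\varepsilon\beta=\varepsilon$. Let $\mathbf e=T^0e_1\in\mathcal R$.

**Lemma 3.** There are injective module maps $\iota:V\to\mathcal R$ and $\iota':\mathcal R\to V$ that preserve $\varepsilon$ and satisfy $\iota(\mathbf d)=\mathbf e$ and $\iota'(\mathbf e)=\mathbf d$. For $N\geq1$ they restrict to transposes $V_{-N,N}\to\mathcal R_N$ and $\mathcal R_N\to V_{-N-2,N+2}$.

*Proof.* Define a module endomorphism $A$ of $\mathcal R$ by
$$(Af)_l=\frac{(z-\kappa)f_l-\theta(z-1)f_{l-1}}{1-\kappa}.$$
Direct substitution shows that $\varepsilon A=\varepsilon$, that $A\mathbf e=\mathbf e$, and that $A$ kills the families (2).

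Conversely, suppose $Af=0$ and $f_{l-1}=c_{l-1}e_\kappa-c_{l-2}e_1$. Then $(z-\kappa)f_l=(\kappa-1)c_{l-1}e_1$, so $f_l=c_le_\kappa-c_{l-1}e_1$ for some $c_l$. Induction on $l$, starting below the support of $f$, gives $\ker A=\ker\beta$. Define $\iota$ by $\iota\beta=A$. Its restrictions are transposes by (∗) and Proposition 1.

Next put $h'=i+k\circ(z-1)$ and $\iota'(f)=\sum_lT^lh'(f_l)$. The map $k$ is a transpose by (∗). Also $\varepsilon k=0$, since $\varepsilon i=\varepsilon j$. This gives all the assertions except injectivity.

Suppose $\iota'(f)=0$, and write $f_l=(z-\kappa)g_l$ with $(g_l)$ finitely supported. Then $\iota'(f)=\beta(p)$, where
$$p_l=(2z-1-\kappa)g_l-\theta(z-1)g_{l-1}.$$
So $p_l=c_le_\kappa-c_{l-1}e_1$. Replacing $g_l$ by $g_l-c_le_\kappa/(\kappa-1)$ leaves $f$ unchanged and makes $p=0$.

Descending induction on $l$ now shows that every $g_l$ lies in $\bigoplus_nE_{q^n}$. The first nonzero $g_l$, if there is one, is an eigenvector of $z$ with eigenvalue $(1+\kappa)/2$. This number lies strictly between $q^{-1}$ and $1$, so it is not in $q^{\mathbb Z}$. Hence $g=0$ and $f=0$. ∎

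## 4. Proof of Theorem A

**Existence of the decomposition.** By Proposition 1 and Lemma 2, $V^\chi\cong\operatorname{ind}I$. The $R$-module $I$ is divisible, with torsion submodule $\bigoplus_\lambda E_\lambda$. So it is the direct sum of this submodule and a $\mathbb C(z)$-vector space.

That vector space has dimension at most $|I|=\mathfrak c$. The functions $a\mapsto\gamma^{a^2}$, for real $\gamma>1$, are $R$-linearly independent, since their shifts have pairwise different growth rates as $a\to+\infty$. So the dimension is $\mathfrak c$. Applying $\operatorname{ind}$ gives the decomposition.

**The summands.** In $J_\lambda$, the subspace $T^lE_\lambda$ is the generalized eigenspace of $z$ for $\lambda q^{-l}$. These eigenvalues are distinct. Hence the submodules of $J_\lambda$ are exactly the $\operatorname{ind}E$, with $E$ an $R$-submodule of $E_\lambda$. The proper ones correspond to $E=\ker(z-\lambda)^n$, $n\ge0$. This proves the assertions about $J_\lambda$, and the irreducibility of $L_\lambda$.

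The module $Q$ is the skew Laurent polynomial ring in $T$ over the field $\mathbb C(z)$. It is a domain, and its left ideals are principal by the division algorithm. An $\mathcal A$-direct summand of $Q$ is $R$-divisible, hence a left ideal of $Q$. A domain has no nontrivial idempotents, so $Q$ is indecomposable.

Every nonzero vector of a free $Q$-module generates a copy of $\mathcal A$, which has the proper nonzero submodule $\mathcal A(z-1)$. So free $Q$-modules have no irreducible $\mathcal A$-submodules. It follows that
$$\operatorname{soc}\mathcal R=\bigoplus_{\lambda\in\mathbb C^*}L_\lambda .$$

**Uniqueness.** Let $Z$ be an indecomposable summand of $V^\chi$. Its $R$-torsion submodule is a summand of the torsion submodule of $V^\chi$, hence of $V^\chi$, hence of $Z$. So $Z$ is either torsion or torsion-free. It is also divisible.

If $Z$ is torsion, it is the direct sum of the modules $\operatorname{ind}Z_\lambda$, where $Z_\lambda$ is the generalized eigenspace and $\lambda$ runs over representatives of $\mathbb C^*/q^{\mathbb Z}$. Each $Z_\lambda$ is divisible, so it is a direct sum of copies of $E_\lambda$. Thus $Z\cong J_\lambda$ for some $\lambda$.

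If $Z$ is torsion-free, it embeds as a $Q$-submodule in $V^\chi/\text{torsion}=Q^{\oplus\mathfrak c}$. Submodules of free modules over a principal left ideal domain are free, so $Z\cong Q$.

In any decomposition into indecomposables, the number of summands isomorphic to $J_\lambda$ is $\dim\ker(z-\lambda)=\aleph_0$. The number of copies of $Q$ is $\mathfrak c$, because $Q$ has $R$-rank $\aleph_0$ and $V^\chi$ has $R$-rank $\mathfrak c$. This proves part 1.

**Part 2.** An irreducible quotient of $V^\chi$ would be $R$-divisible and, being cyclic, of countable dimension. If it has torsion, it contains an eigenvector of $z$. It is then some $L_\lambda$, which is not divisible. If it is torsion-free, it is a $\mathbb C(z)$-vector space and has uncountable dimension over $\mathbb C$. So there is no irreducible quotient.

On the other hand, $\mathcal A\subset Q$ embeds in $V^\chi$, and every irreducible module is a quotient of $\mathcal A$.

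**Part 3.** Since $\widehat{K^*}$ is uncountable, Schur's lemma needs an argument. Let $W\subset\mathcal D'(K)$ be irreducible. Choose $s<r$, $v\in W\cap\mathcal D'(K_{s,r})$ and $\phi\in\mathcal D(K_{s,r})$ with $v(\phi)\ne0$.

Let $g\in U$. Test functions have open stabilizers, and discrete quotients of $U/(1+t^n\mathcal O)$ are torsion. So $g$ has finite orbits on every space $\mathcal D(K_{s',r'})$. In particular $g^d\phi=\phi$ for some $d\geq1$.

The central operator $g^d-1$ is either zero or bijective on $W$. Suppose $v=(g^d-1)v'$, with $v'\in\mathcal D'(K_{s',r'})$, $s'\le s$ and $r'\ge r$. Lift $\phi$ to $\mathcal D(K_{s',r'})$ and average the lift over its finite $g^d$-orbit. This gives a $g^d$-invariant lift $\phi'$. Then $v(\phi)=((g^d-1)v')(\phi')=0$, a contradiction.

Hence $g^d=1$ on $W$. So $g$ has an eigenvector in $W$, and therefore acts by a scalar $\chi(g)$. The character $\chi$ is trivial on the stabilizer of $\phi$, so it is smooth.

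Thus $W$ is an irreducible submodule of $V^\chi\cong\mathcal R$. The formula for $\operatorname{soc}\mathcal R$ finishes the proof, since the set of eigenvalues of $z$ on $L_\lambda$ is $\lambda q^{\mathbb Z}$. ∎

## 5. Proof of Theorem B

Define
$$w=[a\mapsto aq^{-a}]-T[a\mapsto a]\ \in V_{0,2}.\tag{5}$$
Neither term is an eigenvector of $z$. However, $(z-\kappa)(a\mapsto aq^{-a})=\kappa e_\kappa$. So $w=\kappa\,k(e_\kappa)$, and $zw=\kappa w$.

**Part 1.** By Lemma 2, the socle of $V$ is $\bigoplus_\lambda\mathcal Ah(e_\lambda)$. For $\lambda\ne\kappa$ the summand is $W_{q\lambda}$, and these summands add up to $V_{\rm OP}$. The remaining generator is $h(e_\kappa)=T\mathbf d+qw$, and $T\mathbf d\in V_{\rm OP}$. So the socle is $V_{\rm OP}\oplus\mathcal Aw$, with $\mathcal Aw\cong L_\kappa\cong L_1$.

**Part 2.** By [OP16, Proposition 9], the additional generator $\rho$ of $\tilde G$ acts on $T^lV_{0,1}$ as $q^{l(l+1)/2}z^l$. Consequently
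$$\rho z=z\rho,\qquad \rho T=Tz\rho,\qquad \rho T\mathbf d=T\mathbf d,\qquad \rho w=w-T\mathbf d.$$
The basis vector $T^l[e_{\alpha/q}]$ of $W_\alpha$ is a joint eigenvector of $(z,\rho)$, with eigenvalues
$$\big(\alpha q^{-l-1},\ \alpha^lq^{-l(l+1)/2}\big).\tag{6}$$
So $V_{\rm OP}$ lies in the $\tilde G$-socle, and $\rho$ is diagonalizable on it.

Let $W\subset V$ be $\tilde G$-irreducible. Every vector of $V$ is killed by a finite product of the commuting operators $\rho-q^{l(l+1)/2}z^l$. So every nonzero subspace stable under $\rho$ and $z^{\pm1}$ contains a vector $v\ne0$ killed by one of them. For any such $v\in W$, the module $\mathcal Av$ is $\tilde G$-stable, and therefore equals $W$.

If $W$ were $R$-torsion-free, we could apply this to both $v$ and $(z-1)v$, obtaining $\mathcal Av=\mathcal A(z-1)v$. This is impossible, because $W$ would embed in $Q^{\oplus\mathfrak c}$ and $\mathcal Av$ would be free on $v$.

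So $z$ has a nonzero eigenspace in $W$. Choosing $v$ in that eigenspace shows that $W=\mathcal Av$ is $G$-irreducible. Hence $W\subset V_{\rm OP}\oplus\mathcal Aw$.

Suppose $W\not\subset V_{\rm OP}$. Then $W\cap V_{\rm OP}=0$, and $W$ contains $w+v_0$ for some $v_0\in V_{\rm OP}$. The vector
$$(\rho-1)(w+v_0)=-T\mathbf d+(\rho-1)v_0$$
lies in $W\cap V_{\rm OP}$, so it is zero. Thus $(\rho-1)v_0=T\mathbf d\ne0$ and $(\rho-1)^2v_0=0$. This contradicts diagonalizability on $V_{\rm OP}$.

**Part 3.** By the commutation relations, $W_\alpha$ is determined up to isomorphism by any one of the pairs (6). So $W_{\alpha'}\cong W_\alpha$ exactly when $(\alpha'/q,1)$ is one of these pairs. This means that for some $l$,
$$\alpha'=\alpha q^{-l},\qquad (\alpha q^{-(l+1)/2})^l=1.$$
After interchanging $\alpha$ and $\alpha'$ if necessary, we have $l=n>0$, which is the stated condition. Finally $|\alpha|=q^{(l+1)/2}$ determines $l$, so each $\alpha$ has at most one partner. ∎

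## 6. The adelic representation

### Definition

We use the description of the adele ring in [P, §1]:
$$\mathbb A_X={\prod_C}'\,\mathbb A_C((t_C)).$$
The product is restricted with respect to the subrings $\mathbb A_C[[t_C]]$, where $\mathbb A_C$ is the adele ring of the function field of $C$. For $x\in\Sigma_C$, choose a uniformizer $u_x$ of the completion $F_x$. Sections 2 and 3 apply to $K^x=F_x((t_C))$, with $q_x$ in place of $q$. We mark the resulting objects with the index $x$.

Put $\mathbf U=\prod_C\big(\prod_{x\in\Sigma_C}\mathcal O_{F_x}^*\big)(1+t_C\mathbb A_C[[t_C]])$. Then $\mathbb A_X^*=\mathbf U\times u^H\times t^P$.

A *level* is a pair $(S,N)$, with $S$ a finite set of curves and $N\geq1$. Put
$$\mathbb A_{S,N}=\prod_{C\in S}t_C^{-N}\mathbb A_C[[t_C]]\big/t_C^N\mathbb A_C[[t_C]]={\prod_{x\in\Sigma_S}}'K^x_{-N,N},$$
where the last product is restricted with respect to the $B^x_{-N,N}$. Using product Haar measures and the transition maps of §2, we have
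$$V_X=\varinjlim\mathcal D'(\mathbb A_{S,N})^{\mathbf U}.$$
The element $(a,b,c)\in G_X$ acts as $q^{-c}T^bz^a$. Here $T^b$ is the direct image under multiplication by $t^b$, and at level $(S,N)$ the operator $z^a$ is the finite product $\prod_{x\in\Sigma_S}z_x^{a_x}$.

### A model

Give $\mathbb Z^\Sigma$ the product topology. The *box* $P_{S,N}$ is the compact set of those $b$ with $|b_x|\le N$ on $\Sigma_S$ and $b_x=0$ elsewhere. Put $\mathcal M=\bigcup\mathcal D'(P_{S,N})$. A *cylinder function* is a function on $\mathbb Z^\Sigma$ that depends on finitely many coordinates. The locally constant functions on a box are the restrictions of cylinder functions.

Let $\mathcal R_X$ be the space of functions $\Phi:H\to\mathcal M$ which, for some level $(S,N)$, factor through $H/H^S$ and take values in $\mathcal D'(P_{S,N})$. Put $\langle a,b\rangle=\prod_xq_x^{a_xb_x}$. Let $T^b$ act by translating the values of $\Phi$ by $b$, and put
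$$(y^a\Phi)(a')=\Phi(a+a'),\qquad (z^a\Phi)(a')=\langle a,\cdot\rangle^{-1}\,\Phi(a+a').$$
The operators $q^{-c}T^bz^a$ make $\mathcal R_X$ a representation of $G_X$, and the $y^a$ commute with it.

**Proposition 4.** Each of $V_X$ and $\mathcal R_X$ embeds $G_X$-equivariantly in the other.

*Proof.* Given vector spaces $M_x$ with nonzero base vectors, put $\widehat\bigotimes M_x^*=(\bigotimes'M_x)^*$, where $\bigotimes'$ is the restricted tensor product. A family of transposes $M_x^*\to M_x'^*$, almost all of which preserve evaluation at the base vectors, induces a map of these products. This construction respects composition. If all the transposes are injective, the maps $M'_x\to M_x$ are onto. So is their restricted tensor product, and the induced map is injective.

We have $\mathcal D(\mathbb A_{S,N})=\bigotimes'_{x\in\Sigma_S}\mathcal D(K^x_{-N,N})$. An element of $\mathbf U$ changes only finitely many factors of a given pure tensor. So a distribution is $\mathbf U$-invariant exactly when it is invariant under every local group $U_x$. Hence the level $(S,N)$ part of $V_X$ is the product $\widehat\bigotimes$ of the spaces $V^x_{-N,N}$ for $x\in\Sigma_S$ and $\mathbb C\mathbf d_x$ for $x\notin\Sigma_S$. Evaluation at the base vector is $\varepsilon_x$.

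Likewise, the level $(S,N)$ part of $\mathcal R_X$ is the product of the spaces $\mathcal R^x_N$ for $x\in\Sigma_S$ and $\mathbb C\mathbf e_x$ for $x\notin\Sigma_S$. Indeed, $\varepsilon_x$ is evaluation at the characteristic function of $\{0\}\times\{-N,\dots,N\}$. The restricted tensor product of the preduals is therefore $\mathbb C[H/H^S]\otimes\mathcal D(P_{S,N})$.

In both cases the transition maps and the operators $T^b,z^a$ are the products of their local counterparts. By Lemma 3, the families $(\iota_x)$ and $(\iota'_x)$ induce injective maps at each level that commute with all of these. Pass to the limit. ∎

Let $\omega$ be a character of $H$ that is trivial on some $H^S$. The joint eigenspace $\{y^a=\omega(a)\}$ in $\mathcal R_X$ is a subrepresentation $\mathcal M_\omega$. Evaluation at $0$ identifies it with $\mathcal M$, where $T^b$ acts by translation and
$$z^a\nu=\omega(a)\langle a,\cdot\rangle^{-1}\nu.$$

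### Leading points

Enumerate $\Sigma$ and order $\mathbb Z^\Sigma$ lexicographically. For $0\ne\Phi\in\mathcal R_X$, the closure of the union of the supports of the $\Phi(a)$ is a nonempty compact subset of a box. Maximizing one coordinate at a time shows that it has a largest point $\ell(\Phi)\in P$. We have
$$\ell(T^bz^a\Phi)=b+\ell(\Phi).\tag{7}$$

Elements with distinct leading points are linearly independent. Indeed, in a linear relation the support of each term lies in the union of the supports of the others, and this fails for the term with the largest leading point. So $\ell$ takes only countably many values on a subspace of countable dimension.

The next lemma replaces Schur's lemma for the uncountable group $G_X$.

**Lemma 5.** Let $0\ne v\in\mathcal R_X$ have level $(S,N)$. Let $Z$ be the subspace generated by $v$ under $G_X$ and the $y^a$. Then there is a character $\omega$ of $H/H^S$ such that $v\notin\mathfrak mZ$, where $\mathfrak mZ=\sum_a(y^a-\omega(a))Z$.

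*Proof.* Let $Z_0$ be the span of the vectors $y^{a'}z^av$. It has countable dimension, since $H/H^S$ is countable. For a subgroup $P'\subset P$ put $Z(P')=\sum_{b\in P'}T^bZ_0$.

Put $P_0=0$, and let $P_{n+1}$ be generated by $P_n$ and the leading points of the nonzero elements of $Z(P_n)$. The union $P_\infty$ of these groups is countable. All leading points of $Z_\infty=Z(P_\infty)$ lie in $P_\infty$. By (7) and the linear independence above,
$$Z=\bigoplus_{b\in P/P_\infty}T^bZ_\infty.\tag{8}$$

The space $Z_\infty$ is a cyclic module of countable dimension over the algebra generated by the $y^a$, the $z^a$, and the $T^b$ with $b\in P_\infty$. It has a simple quotient, in which the generator $v$ is nonzero. Dixmier's lemma says that every endomorphism of a simple module of countable dimension over a $\mathbb C$-algebra is a scalar. So the $y^a$ act on this quotient by a character $\omega$ of $H/H^S$. Hence $v\notin\mathfrak mZ_\infty$, and (8) gives $v\notin\mathfrak mZ$. ∎

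## 7. Proof of Theorem C

By Proposition 4 we may replace $V_X$ by $\mathcal R_X$.

We first note a consequence of (a). Put $\lambda_x=1$ for $x\notin\Sigma_S$. The vectors $T^bz^av$ span $W$, and $z_xT^b=q_x^{-b_x}T^bz_x$. So every vector of $W$ satisfies the conditions in (a) at some level, with the same numbers $\lambda_x$. In particular, each $z_x$ is diagonalizable on $W$, with eigenvalues in $\lambda_xq_x^{\mathbb Z}$.

**Necessity of (a).** Let $W\subset\mathcal R_X$ be irreducible, and let $0\ne v\in W$ have level $(S,N)$. Take $Z$ and $\omega$ from Lemma 5. The subrepresentation $W\cap\mathfrak mZ$ does not contain $v$, so it is zero.

For $x\in\Sigma_S$, the operator $z_x$ is $y_x$ followed by multiplication by $q_x^{-b_x}$. Since $|b_x|\le N$ on the box,
$$\prod_{|l|\le N}(z_x-q_x^{-l}y_x)\,v=0.$$
Let $\lambda_x$ be the value of $\omega$ on the basis element at $x$. Then $\prod_{|l|\le N}(z_x-\lambda_xq_x^{-l})v$ lies in $W\cap\mathfrak mZ=0$.

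**Necessity of (b).** Choose $a\in H$ and a cylinder function $\phi$ such that the functional $\xi(\Phi)=\Phi(a)(\phi)$ is nonzero on $W$. Suppose $\phi$ depends only on the coordinates in the finite set $\Lambda$. Then $\xi$ is invariant under $P^\Lambda=\{b\in P:b|_\Lambda=0\}$, and $P=\mathbb Z^\Lambda\oplus P^\Lambda$.

Choose a joint eigenspace $W'\subset W$ of the $z_x$, $x\in\Lambda$, on which $\xi$ is nonzero. It is $P^\Lambda$-stable, and $W=\bigoplus_{b\in\mathbb Z^\Lambda}T^bW'$. The rule $T^bv'\mapsto\xi(v')$, for $b\in\mathbb Z^\Lambda$ and $v'\in W'$, defines a nonzero $P$-invariant functional.

**Sufficiency.** Assume (a) and (b), and let $\xi$ be the invariant functional. Put $\omega(a)=\prod_{x\in\Sigma_S}\lambda_x^{a_x}$.

Let $\phi$ be a cylinder function depending on the coordinates in a finite set $\Lambda$. Let it act on $W$ by the scalar $\phi(b)$ on the joint eigenspace $\{z_x=\lambda_xq_x^{-b_x},\ x\in\Lambda\}$. For $v'\in W$ define
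$$\nu_{v'}(\phi)=\xi(\phi\cdot v').$$
If $v'$ satisfies the conditions in (a) at level $(S',N')$, it is killed by every cylinder function vanishing on $P_{S',N'}$. So $\nu_{v'}\in\mathcal D'(P_{S',N'})$.

We have $\phi\cdot T^bv'=T^b(\phi(\cdot+b)\cdot v')$. Since $\xi$ is $P$-invariant, the map $v'\mapsto\nu_{v'}$ commutes with $T^b$. Taking $S'\supset S$, the operator $z^a$ acts on $v'$ as the cylinder function $b\mapsto\omega(a)\prod_{x\in\Sigma_{S'}}q_x^{-a_xb_x}$. So $v'\mapsto\nu_{v'}$ is a $G_X$-map $W\to\mathcal M_\omega$. It is nonzero because $\nu_{v'}(1)=\xi(v')$, and hence injective.

**Multiplicity.** Translation by $b\in P$ is an isomorphism $\mathcal M_\omega\to\mathcal M_{\omega\langle\cdot,b\rangle}$. As $b$ varies, the targets are $|P|=\mathfrak c$ distinct joint eigenspaces of the $y^a$, so their sum is direct. Thus $W^{\oplus\mathfrak c}$ embeds in $\mathcal R_X$, and so in $V_X$. The multiplicity is no larger, because each $\mathcal D(\mathbb A_{S,N})$ has countable dimension and hence $|V_X|=\mathfrak c$.

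**A non-monomial example.** The construction is an algebraic analogue of the classical representations of commutation relations built from measures on sequence spaces [GW].

Fix a curve $C$ and any $\omega$. For a finite set $\Lambda\subset\Sigma_C$ and $b\in P$, let $\nu_{\Lambda,b}$ be the uniform product probability measure on $b+\{0,1\}^{\Sigma_C\setminus\Lambda}$. For $x\in\Sigma_C\setminus\Lambda$,
$$\nu_{\Lambda,b}=\tfrac12(1+T_x)\,\nu_{\Lambda\cup\{x\},b}.\tag{9}$$
Let $W\subset\mathcal M_\omega$ be the span of these measures. It is stable under translations and, by (9), under multiplication by cylinder functions. So it is a subrepresentation.

To prove irreducibility, let $W'\subset W$ be a nonzero subrepresentation. On any given box, a cylinder function acts as a polynomial in the $z_x$. So $W'$ is stable under cylinder functions.

By (9), a nonzero element of $W'$ can be written as $\sum_jc_j\nu_{\Lambda,b_j}$, with one $\Lambda$, distinct $b_j$, and all $c_j\ne0$. Let $b_1$ be minimal among the $b_j$ in the coordinatewise order. Then $b_1$ is not in the support of any other term. Multiplying by the characteristic function of a small cylinder neighbourhood of $b_1$ shows that $\nu_{\Lambda',b_1}\in W'$ for all sufficiently large finite $\Lambda'\subset\Sigma_C$. Translations and (9) now give $W'=W$.

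An $H$-eigenvector in $\mathcal M_\omega$ is supported at one point, and so generates only finitely supported measures. Since $\Sigma_C$ is infinite and $W$ is irreducible, $W$ has no $H$-eigenvector.

Suppose $W\cong\operatorname{ind}_{G'}^{G_X}\psi$ for a character $\psi$ of a subgroup $G'$. Then $G'$ has an eigenvector in $W$. By (7), $G'$ lies in the abelian group $G''=H\times\{0\}\times\mathbb Z$. Extend $\psi$ to a character $\psi'$ of $G''$. Then $W$ surjects onto $\operatorname{ind}_{G''}^{G_X}\psi'$, and so is isomorphic to it. That representation has an $H$-eigenvector, a contradiction. ∎

**Remarks.**

1. Condition (b) does not follow from (a). Twist the last example by a character of $P$ that takes the value $-1$ on every $T_x$. Condition (a) still holds, but (9) forces every $P$-invariant functional on the twist to vanish.
2. Theorem C characterizes the irreducible subrepresentations of $V_X$ and gives their multiplicities. We do not claim a decomposition of $V_X$ into indecomposables.
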